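\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\rra}{\rightrightarrows}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{property}{Property}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

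\begin{abstract}
The basic cohomology of a singular foliation stands in for the cohomology of the leaf space, yet it differs from the singular cohomology of that space already for a linear flow on the torus. More generally, de Rham's theorem fails for differential forms on diffeological spaces. We prove that it holds for every diffeological space once singular cochains are required to depend smoothly on the simplex: integration makes the de Rham complex a natural deformation retract of the complex of such cochains. Hence the basic cohomology of every singular foliation, and of every second-countable Lie groupoid, is the smooth singular cohomology of its quotient. No finite order of differentiability can replace smoothness. We also show that the de Rham complex is the universal homotopy invariant approximation to the functor of smooth functions.
\end{abstract}

\title{A de Rham theorem for leaf spaces and all diffeological spaces}
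\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $\cl F$ be a singular foliation of a manifold $M$. A differential form $\alpha$ on $M$ is basic when
\begin{equation*}
  \iota_V\alpha = 0 \text{ and } \iota_V d\alpha = 0 \text{ for each vector field } V \text{ tangent to } \cl F.
\end{equation*}
The cohomology $H_b^\bullet(M,\cl F)$ of the basic forms is commonly read as the cohomology of the leaf space $M/\cl F$. Miyamoto \cite{M23} supported this reading by showing, for large classes of singular foliations, that basic forms are the differential forms of $M/\cl F$ in the sense of diffeology. This leaves open what they compute. On a manifold, de Rham's theorem gives the answer in terms of simplices. On a diffeological space $X$ we can still integrate a form over a smooth simplex, but the resulting map
\begin{equation}\label{eq:ordinary}
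  H^\bullet_{\dR}(X) \to H^\bullet(X;\RR)
\end{equation}
to singular cohomology need be neither injective nor surjective. For the leaf space of an irrational flow on the $2$-torus, it is a map $\RR \to \RR^2$ in degree one.

The smooth $p$-simplices of $X$ themselves form a diffeological space $S_pX$, and the integral of a form is a smooth function on it. We call a cochain \emph{smooth} if it is a smooth function on $S_pX$,\footnote{Some authors use this word for an arbitrary function on the set of smooth simplices. For us the function itself must be smooth.} and write $C^\bullet_{\sm}(X)$ for the complex of smooth cochains. De Rham's theorem, stated within the category of diffeological spaces, is then the following.

\begin{property}[dR]
  Integration $I:\Omega^\bullet(X) \to C^\bullet_{\sm}(X)$ induces an isomorphism in cohomology.
\end{property}

We prove that this property needs no hypothesis.

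\begin{enumerate}[label=(\Alph*)]
\item\label{A} Every diffeological space has property (dR). In fact there is a natural chain map $R:C^\bullet_{\sm}(X) \to \Omega^\bullet(X)$ with $RI = \id$ and $IR$ naturally homotopic to $\id$, and the isomorphism in cohomology is multiplicative (Theorem \ref{thm:main}).
\item\label{B} The functor $\Omega^\bullet$ is terminal, up to quasi-isomorphism, among homotopy invariant complexes equipped with a natural map to smooth functions (Theorem \ref{thm:universal}).
\item\label{C} For every singular foliation, $H^\bullet_b(M,\cl F)$ is the cohomology of $C^\bullet_{\sm}(M/\cl F)$, and likewise for every second-countable Lie groupoid (Theorem \ref{thm:leaf}). This fails for cochains of class $C^r$, for each finite $r$ (Proposition \ref{prop:sharp}).
\end{enumerate}

Item \ref{A} is our main result. It describes the failure of \eqref{eq:ordinary} in all degrees. A singular cohomology class comes from a form exactly when it has a smooth representative, and a closed form is exact exactly when its integral is the coboundary of a smooth cochain. Item \ref{B} characterizes the de Rham complex without mentioning forms or the exterior derivative.

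Iglesias-Zemmour discovered that de Rham's theorem fails in diffeology. He interpreted the first obstruction through principal $\RR$-bundles \cite{IZ24}, and Minichiello \cite{Min24} interpreted the higher ones through $\infty$-stacks. Iwase and Izumida \cite{II19} and Kuribayashi \cite{K20} obtained de Rham theorems for all diffeological spaces by changing the notion of form. Their complexes compute ordinary singular cohomology, so they do not compute basic cohomology on leaf spaces. For the original forms, Kuribayashi showed that \eqref{eq:ordinary} is always injective in degree one, and is an isomorphism for manifolds, finite-dimensional smooth CW complexes and parametrized stratifolds \cite{K20,K21}. To our knowledge, \ref{A} is the first de Rham theorem for these forms that covers all spaces and all degrees.

On the side of quotients, basic cohomology is the real cohomology of the orbit space for compact group actions, by Koszul \cite{Ko53}, and for proper Lie groupoids, by Pflaum, Posthuma and Tang \cite{PPT14}. Masa \cite{Ma02} described it by Alexander--Spanier cochains for Riemannian foliations. Item \ref{C} assumes neither properness nor a transverse metric. To deduce it from \ref{A}, we need to know that basic forms descend to the quotient. This was proved for regular foliations in \cite{HMS11}, for actions whose identity component acts properly in \cite{KW16}, for proper groupoids in \cite{W22}, for the classes of singular foliations in \cite{M23}, and for locally free actions in \cite{L26}. The general case is raised in \cite{M24}. We include a short proof of this auxiliary step, based on Sard's theorem (Proposition \ref{prop:descent}).

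Cochains that vary continuously or smoothly are an old idea. They appear in van Est's theory, in the Bott--Haefliger continuous cohomology developed by Mostow \cite{Mo76,Mo78}, who uses simplices lying along the leaves, and in Brown and Szczarba's work on simplicial spaces \cite{BS89}. In synthetic differential geometry, Moerdijk and Reyes \cite{MR84} proved a de Rham theorem for manifolds with internal cochains, and F\'elix and Lavendhomme \cite{FL90} identified forms with the cochains that are alternating and additive under subdivision.

Our proof uses the Bott--Shulman--Stasheff double complex \cite{BSS76} of the simplicial space $S_\bullet X$, fibre integrals in the manner of Chen \cite{C77}, and a perturbation argument familiar from van Est theory \cite{MS20}. The new ingredient is Proposition \ref{prop:rows}: for $q \geq 1$, the complex of $q$-forms on $S_\bullet X$ is naturally contractible. It plays the part of Bott's vanishing theorem for the nerve of a Lie group \cite{B73}. It requires no partitions of unity, and this is why it applies to leaf spaces.

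Sections \ref{sec:diffeology} and \ref{sec:foliations} collect what we need about diffeology and about foliations and groupoids. We prove \ref{A} and \ref{B} in Section \ref{sec:derham}, and \ref{C} in Section \ref{sec:basic}. Two homological lemmas are in Appendix \ref{app:contractions}, and a consequence of Sard's theorem is in Appendix \ref{app:sard}.

\section{Diffeology}
\label{sec:diffeology}

We follow the conventions of \cite{IZ13}. Subsets, products and quotients carry their usual diffeologies. A mapping space $C^\infty(Y,X)$ carries the functional diffeology, in which $P:U \to C^\infty(Y,X)$ is a plot when
\begin{equation*}
  \widehat P: Y \times U \to X, \quad (y,u) \mapsto P(u)(y)
\end{equation*}
is smooth. An operator defined for all diffeological spaces is \emph{natural} if it commutes with pullback by all smooth maps.

\subsection{Forms and Fibre Integration}

\begin{definition}
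  A \emph{$q$-form} $\omega \in \Omega^q(X)$ is a family of ordinary forms $\omega(P) \in \Omega^q(U)$, indexed by the plots $P:U \to X$, with $\omega(P \circ F) = F^*\omega(P)$ for all smooth maps $F$ between open subsets of Euclidean spaces.
\end{definition}

The operations $d$ and $\wedge$ act plot by plot, and $H^\bullet_{\dR}(X)$ is the cohomology of $d$. We have $\Omega^0(X) = C^\infty(X)$, and on a manifold we recover the ordinary forms.

\begin{remark}\label{rem:global}
  To define a form, it is enough to give $\omega(P)$ for the \emph{global} plots $P:\RR^m \to X$, compatibly with all smooth maps $\RR^l \to \RR^m$. Indeed, the domain of any plot has a basis of open balls, each diffeomorphic to $\RR^m$. Compatibility makes the forms on these balls glue, and the identity $\omega(P\circ F) = F^*\omega(P)$ can be checked locally.
\end{remark}

For quotients we use \cite[6.38 and 6.39]{IZ13}.

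\begin{proposition}\label{prop:quotient}
  Let $\pi:Y \to X$ be the projection to a diffeological quotient. Then $\pi^*:\Omega^\bullet(X) \to \Omega^\bullet(Y)$ is injective. Its image consists of the forms $\alpha$ such that $\alpha(P) = \alpha(Q)$ whenever $P$ and $Q$ are plots with $\pi \circ P = \pi \circ Q$.
\end{proposition}

Let $\Af^p := \{(t_0,\ldots,t_p) \in \RR^{p+1} \mid \sum t_i = 1\}$, with vertices $e_0,\ldots,e_p$ and coordinates $t_1,\ldots,t_p$. Let $\Delta^p \subseteq \Af^p$ be the convex hull of the vertices. The map $\partial_i:\Af^{p-1} \to \Af^p$ inserts a zero in position $i$, and $\eta_i:\Af^{p+1} \to \Af^p$ replaces the pair $t_i,t_{i+1}$ by its sum.

Take $\beta \in \Omega^n(\Af^p \times Y)$ and a plot $P:U \to Y$. There is a unique smooth family $\beta_t \in \Omega^{n-p}(U)$ such that $\beta(\id \times P)$ is $dt_1 \wedge \cdots \wedge dt_p \wedge \beta_t$ plus terms with fewer than $p$ factors $dt_i$. Integrating $\beta_t$ over $t \in \Delta^p$ defines a form $\int_{\Delta^p}\beta \in \Omega^{n-p}(Y)$. Stokes' theorem, applied on each plot, gives for $p \geq 1$
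\begin{equation}\label{eq:stokes}
  \int_{\Delta^p} d\beta = \sum_{i=0}^p (-1)^i \int_{\Delta^{p-1}} (\partial_i \times \id)^*\beta + (-1)^p\, d\int_{\Delta^p}\beta.
\end{equation}
In particular, the two ends of a smooth homotopy $\Af^1 \times Y \to X$ induce the same map on $H^\bullet_{\dR}$.

\subsection{Smooth Cochains}

Set $S_pX := C^\infty(\Af^p,X)$, so that $S_0X = X$. A smooth map $\theta:\Af^r \to \Af^p$ induces
\begin{equation*}
  \theta^\sharp:S_pX \to S_rX, \quad \sigma \mapsto \sigma \circ \theta, \qquad \text{and} \qquad \theta_* := (\theta^\sharp)^*:\Omega^q(S_rX) \to \Omega^q(S_pX).
\end{equation*}
Note that $(\theta \circ \theta')_* = \theta_*\theta'_*$.

\begin{definition}
  Let $C^p(X)$ be the space of all functions $S_pX \to \RR$, with the coboundary $(\delta c)(\sigma) = \sum_i (-1)^i c(\sigma \circ \partial_i)$ and the usual cup product. Its cohomology is the \emph{singular cohomology} $H^\bullet(X;\RR)$. The \emph{smooth cochains} form the differential graded subalgebra
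  \begin{equation*}
    C^p_{\sm}(X) := C^\infty(S_pX),
  \end{equation*}
  whose cohomology is the \emph{smooth singular cohomology} $H^\bullet_{\sm}(X)$.
\end{definition}

Concretely, $c$ is smooth when $u \mapsto c(\sigma_u)$ is smooth for every smooth family of simplices $\sigma_u$. With $\ev:\Af^p \times S_pX \to X$ the evaluation map, and $\alpha \in \Omega^n(X)$, put
\begin{equation}\label{eq:J}
  J_p\alpha := \int_{\Delta^p} \ev^*\alpha \in \Omega^{n-p}(S_pX).
\end{equation}
Then $J_0\alpha = \alpha$, and $J_p\alpha = 0$ for $p > n$. The form $I\alpha := J_n\alpha$ has degree zero, and is the smooth cochain $\sigma \mapsto \int_{\Delta^n}\sigma^*\alpha$.

\section{Singular Foliations and Lie Groupoids}
\label{sec:foliations}

Manifolds are Hausdorff and second-countable, except that the arrow space of a Lie groupoid may be non-Hausdorff.

\begin{definition}
  A \emph{singular foliation} $\cl F$ of $M$ is a partition into connected, weakly-embedded submanifolds, the \emph{leaves}, such that each vector tangent to a leaf extends to a local vector field that is everywhere tangent to the leaves. A form is \emph{$\cl F$-basic} if it and its differential vanish upon contraction with all vectors tangent to the leaves.

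  For a Lie groupoid $\cl G \rra M$ with source $s$ and target $t$, a form $\alpha$ on $M$ is \emph{$\cl G$-basic} if $s^*\alpha = t^*\alpha$. We always assume $\cl G$ is second-countable.
\end{definition}

We treat the two settings together. We write $\pi:M \to X$ for the projection to the leaf space or orbit space, and $\Omega_b^\bullet(M)$ for the basic forms. We use the following part of the Stefan--Sussmann theorem \cite{St74,Su73}; see also \cite[Section 3]{M23}.

\begin{theorem}[Stefan--Sussmann]\label{thm:SS}
  If a family of vector fields spans the tangent space to the leaf at every point, then the leaves are the orbits of the pseudogroup generated by the flows of the family.
\end{theorem}

\begin{lemma}\label{lem:presentation}
  In either setting, there are countably many manifolds $N_j$ and smooth maps $(s_j,t_j):N_j \to M \times M$ such that
  \begin{enumerate}[label=(\alph*)]
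  \item the union of their images is $M \times_\pi M := \{(x,y) \mid \pi(x) = \pi(y)\}$, and
  \item a form $\alpha$ is basic if and only if $s_j^*\alpha = t_j^*\alpha$ for all $j$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For a groupoid, cover the arrow space by countably many charts.

  For a foliation, choose for each $x$ compactly supported vector fields tangent to $\cl F$ whose values at $x$ are a basis of the tangent space to the leaf. They remain a basis at nearby points in leaves of the same dimension. The union of the leaves of a given dimension is Lindel\"of, so countably many such fields $V_i$ span at every point. Let $\phi^i:\RR \times M \to M$ be the flow of $V_i$. For each word $j = (i_1,\ldots,i_l)$, set
  \begin{equation*}
    N_j := \RR^l \times M, \quad s_j(\tau,x) := x, \quad t_j(\tau,x) := \phi^{i_l}_{\tau_l} \circ \cdots \circ \phi^{i_1}_{\tau_1}(x).
  \end{equation*}
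  Theorem \ref{thm:SS} gives (a). On $\RR \times M$ we have
  \begin{equation*}
    (\phi^i)^*\alpha = (\phi^i_\tau)^*\alpha + d\tau \wedge (\phi^i_\tau)^*\iota_{V_i}\alpha.
  \end{equation*}
  Thus $(\phi^i)^*\alpha = \pr_2^*\alpha$ if and only if $\iota_{V_i}\alpha = 0$ and $\cl L_{V_i}\alpha = 0$. By Cartan's formula, this holds for all $i$ if and only if $\alpha$ is basic. That proves (b) for words of length one, and longer words follow by induction.
\end{proof}

\section{The de Rham theorem}
\label{sec:derham}

In this section $X$ is an arbitrary diffeological space. Consider the double complex
\begin{equation*}
  K^{p,q} := \Omega^q(S_pX), \qquad \delta := \sum_{i=0}^{p+1}(-1)^i(\partial_i)_*, \qquad d' := (-1)^p d,
\end{equation*}
and its total complex $K$, with differential $D := \delta + d'$. The column $p = 0$ is $\Omega^\bullet(X)$, and the row $q = 0$ is $C^\bullet_{\sm}(X)$. Projecting onto them gives chain maps
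\begin{equation}\label{eq:zigzag}
  \Omega^\bullet(X) \xleftarrow{\ \epsilon\ } K \xrightarrow{\ \rho\ } C^\bullet_{\sm}(X).
\end{equation}
For $a \in K^{p,q}$ and $b \in K^{p',q'}$, put $a \cup b := (-1)^{qp'}\lambda_*a \wedge \mu_*b$, where $\lambda$ and $\mu$ are the inclusions of the front $p$-face and the back $p'$-face of $\Af^{p+p'}$. This standard product makes $K$ a differential graded algebra, and both maps in \eqref{eq:zigzag} are multiplicative.

Here is the plan. We construct operators that rescale a variation of a simplex by a function on that simplex (Lemma \ref{lem:rescale}). They contract every row except the bottom one, so $\rho$ is a homotopy equivalence (Proposition \ref{prop:rows}). Shrinking simplices to a vertex shows that $\epsilon$ is one too (Proposition \ref{prop:columns}). Finally, fibre integration is a section of $\epsilon$ that lifts $I$ (Lemma \ref{lem:J}).

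\subsection{Forms on the spaces of simplices}

Fix $f \in C^\infty(\Af^p)$. For a global plot $P:\RR^m \to S_pX$ and $x \in \RR^m$, define another global plot $P^f_x:\RR^m \to S_pX$ by
\begin{equation*}
  P_x^f(v)(t) := P\big(x + f(t)v\big)(t).
\end{equation*}
For $\omega \in \Omega^q(S_pX)$, set
\begin{equation}\label{eq:mf}
  (m_f\omega)(P)_x := \omega(P_x^f)_0 \in \textstyle\bigwedge^q(\RR^m)^*.
\end{equation}

\begin{lemma}\label{lem:rescale}
  Formula \eqref{eq:mf} defines a natural linear operator $m_f$ on $\Omega^q(S_pX)$. Moreover,
  \begin{enumerate}[label=(\alph*)]
  \item $m_1 = \id$, and $m_0 = 0$ if $q \geq 1$;
  \item $m_f\theta_* = \theta_*m_{f \circ \theta}$ for every smooth $\theta:\Af^r \to \Af^p$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The map $(x,v) \mapsto P^f_x(v)$ is a plot, and $\omega(P^f_x)$ is the restriction to $\{x\} \times \RR^m$ of the value of $\omega$ on this plot. Hence \eqref{eq:mf} is smooth in $x$.

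  By Remark \ref{rem:global}, it remains to check compatibility with a smooth map $F:\RR^l \to \RR^m$. Fix $y \in \RR^l$, and put $x := F(y)$ and $A := dF_y$. By Taylor's theorem there are smooth maps $G_{ij}:\RR^l \to \RR^m$ with
  \begin{equation*}
    F(y+w) = x + Aw + \sum_{i,j} w_iw_jG_{ij}(w).
  \end{equation*}
  Define a plot $Q:\RR^l \times \RR^{l \times l} \to S_pX$ by
  \begin{equation*}
    Q(w,z)(t) := P\Big(x + f(t)Aw + f(t)^2\sum_{i,j} z_{ij}G_{ij}\big(f(t)w\big)\Big)(t).
  \end{equation*}
  Let $a(w) := (w,0)$ and $b(w) := (w,(w_iw_j)_{i,j})$. Then
  \begin{equation*}
    Q \circ a = P^f_x \circ A, \qquad Q \circ b = (P \circ F)^f_y.
  \end{equation*}
  The maps $a$ and $b$ have the same value and derivative at $0$, so the pullbacks of the ordinary form $\omega(Q)$ by $a$ and $b$ agree at $0$. Therefore
  \begin{equation*}
    (m_f\omega)(P \circ F)_y = \big(b^*\omega(Q)\big)_0 = \big(a^*\omega(Q)\big)_0 = A^*\big(\omega(P^f_x)_0\big) = \big(F^*((m_f\omega)(P))\big)_y.
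  \end{equation*}
  So $m_f\omega$ is a form. Linearity and naturality are clear from \eqref{eq:mf}.

  For (a), the plot $P^1_x$ is a translate of $P$, and the plot $P^0_x$ is constant. For (b), the plots $\theta^\sharp \circ P^f_x$ and $(\theta^\sharp \circ P)^{f \circ \theta}_x$ are equal, since both send $v$ to the simplex $t \mapsto P(x + f(\theta t)v)(\theta t)$.
\end{proof}

For $q \geq 1$, define
\begin{equation}\label{eq:h}
  h := \sum_{i=0}^p (-1)^i (\eta_i)_*\, m_{t_{i+1} + \cdots + t_{p+1}} : K^{p+1,q} \to K^{p,q},
\end{equation}
and let $h := 0$ on $K^{0,q}$.

\begin{proposition}\label{prop:rows}
  For $q \geq 1$, we have $h\delta + \delta h = \id$ on $K^{\bullet,q}$. Consequently $\rho$ is a natural chain homotopy equivalence, and it has the natural chain section
  \begin{equation}\label{eq:section}
    \varsigma(c) = \sum_{k=0}^n (-hd')^k c, \qquad c \in C^n_{\sm}(X).
  \end{equation}
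\end{proposition}

\begin{proof}
  To a smooth map $\varphi = (\theta,f):\Af^r \to \Af^p \times \RR$, attach the operator
  \begin{equation*}
    [\varphi] := \theta_*m_f:K^{r,q} \to K^{p,q}.
  \end{equation*}
  By Lemma \ref{lem:rescale} (b) and functoriality,
  \begin{equation*}
    [\varphi]\,(\partial_j)_* = [\varphi \circ \partial_j], \qquad (\partial_j)_*\,[\varphi] = [(\partial_j \times \id) \circ \varphi].
  \end{equation*}
  Now $h = \sum_i (-1)^i[\varphi^p_i]$, where $\varphi^p_i:\Af^{p+1} \to \Af^p \times \RR$ is the affine simplex with vertices
  \begin{equation*}
    (e_0,0),\ldots,(e_i,0),(e_i,1),\ldots,(e_p,1).
  \end{equation*}
  These simplices form the standard triangulation of the prism $\Delta^p \times [0,1]$. The prism identity \cite[proof of Theorem 2.10]{H02} says that, as formal sums of affine maps $\Af^p \to \Af^p \times \RR$,
  \begin{equation*}
    \sum_{i,j}(-1)^{i+j}\varphi^p_i \circ \partial_j + \sum_{i,j}(-1)^{i+j}(\partial_j \times \id) \circ \varphi^{p-1}_i = (\id,1) - (\id,0).
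  \end{equation*}
  The second sum is empty when $p = 0$. Applying $[\,\cdot\,]$ to each term gives $h\delta + \delta h = m_1 - m_0$, which is the identity by Lemma \ref{lem:rescale} (a).

  The kernel of $\rho$ consists of the rows $q \geq 1$. By Lemma \ref{lem:perturb}, it has the natural contraction $H = h\sum_k(-N)^k$, where $N = d'h + hd'$. Apply Lemma \ref{lem:split} to $\rho$, with the inclusion of the bottom row as right inverse. We find that $\rho$ is a natural homotopy equivalence with chain section $c \mapsto c - Hd'c$. Since $(d')^2 = 0$, induction gives $N^kd'c = (d'h)^kd'c$, and \eqref{eq:section} follows.
\end{proof}

\begin{proposition}\label{prop:columns}
  The map $\epsilon$ is a natural chain homotopy equivalence.
\end{proposition}

\begin{proof}
  Let $\kappa:X \to S_pX$ send a point to the constant simplex, and let $\ev_0:S_pX \to X$ be evaluation at $e_0$. Then $\ev_0 \circ \kappa = \id$, and
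  \begin{equation}\label{eq:shrink}
    \Lambda:\Af^1 \times S_pX \to S_pX, \qquad \Lambda\big((s_0,s_1),\sigma\big)(t) := \sigma(s_0e_0 + s_1t)
  \end{equation}
  is a homotopy from $\kappa \circ \ev_0$ to the identity. It fixes the constant simplices.

  Let $\underline K$ be the double complex with $\underline K^{p,q} := \Omega^q(X)$, vertical differential $(-1)^pd$, and horizontal differential equal to $0$ for even $p$ and $\id$ for odd $p$. As the faces of a constant simplex are constant, $\kappa^*:K \to \underline K$ is a map of double complexes. The map $\epsilon$ is the composite
  \begin{equation*}
    K \xrightarrow{\ \kappa^*\ } \underline K \longrightarrow \Omega^\bullet(X),
  \end{equation*}
  where the second arrow projects onto the column $p = 0$. Each arrow has a natural linear right inverse, namely $\ev_0^*$ and the inclusion of that column. By Lemmas \ref{lem:perturb} and \ref{lem:split}, it suffices to contract each kernel naturally in one of its two directions.

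  For the first, set $k\omega := \int_{\Delta^1}\Lambda^*\omega$. By \eqref{eq:stokes}, $kd + dk = \id - \ev_0^*\kappa^*$. Also $\kappa^*k = 0$, because $\Lambda$ fixes constant simplices. So $(-1)^pk$ contracts $\ker\kappa^*$ with respect to $d'$. The second kernel consists of the columns $p \geq 1$ of $\underline K$. It is contracted horizontally by the map that is the identity from column $2i$ to column $2i-1$, and zero on odd columns.
\end{proof}

\subsection{Integration}

Recall the operators $J_p$ from \eqref{eq:J}.

\begin{lemma}\label{lem:J}
  The sum $J := \sum_p J_p:\Omega^\bullet(X) \to K$ is a natural chain map, with $\epsilon J = \id$ and $\rho J = I$. For $\alpha \in \Omega^n(X)$ and $1 \leq p \leq n$, we have
  \begin{equation}\label{eq:down}
    -hd'J_p\alpha = J_{p-1}\alpha.
  \end{equation}
\end{lemma}

\begin{proof}
  We have $\ev \circ (\partial_i \times \id) = \ev \circ (\id \times \partial_i^\sharp)$. So \eqref{eq:stokes}, applied to $\ev^*\alpha$, reads
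  \begin{equation}\label{eq:Jchain}
    J_p\,d\alpha = \delta J_{p-1}\alpha + d'J_p\alpha.
  \end{equation}
  Together with $J_0 = \id$, this says $Jd = DJ$. The identities $\epsilon J = \id$ and $\rho J = I$ hold by definition.

  Next we claim that $hJ_r\beta = 0$ whenever $\beta$ is a form on $X$ of degree greater than $r$. For $r = 0$ this is the definition of $h$. For $r \geq 1$, take a global plot $P:\RR^m \to S_{r-1}X$ and $f \in C^\infty(\Af^r)$. Unwinding the definitions, $\big((\eta_i)_*m_fJ_r\beta\big)(P)_x$ is the value at $v = 0$ of $\int_{\Delta^r} g^*\beta(\widehat P)$, where
  \begin{equation*}
    g:\Af^r \times \RR^m \to \Af^{r-1} \times \RR^m, \qquad g(t,v) := \big(\eta_i(t),\, x + f(t)v\big).
  \end{equation*}
  At each point $(t,0)$, the derivative of $g$ kills the vector $e_{i+1} - e_i$ tangent to $\Af^r$. So the coefficient of $dt_1 \wedge \cdots \wedge dt_r$ in $g^*\beta(\widehat P)$ vanishes there. This proves the claim.

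  For $1 \leq p \leq n$, equation \eqref{eq:Jchain} lies in a row $q \geq 1$. Apply $h$ to it, and use the claim and Proposition \ref{prop:rows}:
  \begin{equation*}
    0 = h\delta J_{p-1}\alpha + hd'J_p\alpha = J_{p-1}\alpha - \delta hJ_{p-1}\alpha + hd'J_p\alpha = J_{p-1}\alpha + hd'J_p\alpha. \qedhere
  \end{equation*}
\end{proof}

We can now prove \ref{A}.

\begin{theorem}\label{thm:main}
  Let $X$ be any diffeological space. The formula
  \begin{equation*}
    Rc := (-hd')^nc \in \Omega^n(X), \qquad c \in C^n_{\sm}(X),
  \end{equation*}
  defines a natural chain map with $RI = \id$, and $IR$ is naturally chain homotopic to the identity. Integration therefore induces a natural isomorphism
  \begin{equation*}
    H^\bullet_{\dR}(X) \cong H^\bullet_{\sm}(X).
  \end{equation*}
  This is an isomorphism of graded algebras, and it is induced by the natural zigzag \eqref{eq:zigzag} of quasi-isomorphisms of differential graded algebras.
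\end{theorem}

\begin{proof}
  By \eqref{eq:section}, $R = \epsilon\varsigma$, so $R$ is a natural chain map. For $\alpha \in \Omega^n(X)$, using \eqref{eq:down} $n$ times gives
  \begin{equation*}
    RI\alpha = (-hd')^nJ_n\alpha = J_0\alpha = \alpha.
  \end{equation*}
  The map $\epsilon$ is a natural homotopy equivalence by Proposition \ref{prop:columns}, and $\epsilon J = \id$, so $J$ is one as well. By Proposition \ref{prop:rows}, so is $I = \rho J$. A left inverse of a homotopy equivalence is a homotopy inverse, hence $IR$ is naturally homotopic to the identity. Finally, in cohomology $I = \rho \circ \epsilon^{-1}$, and $\rho$ and $\epsilon$ are multiplicative.
\end{proof}

In degree one, $R$ differentiates a cochain along short segments:
\begin{equation*}
  (Rc)(P)_x(v) = \frac{d}{ds}\Big|_{s=0} c\big(t \mapsto P(x + st_1v)\big).
\end{equation*}

\begin{corollary}\label{cor:obstruction}
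  The image of \eqref{eq:ordinary} consists of the classes that contain a smooth cocycle. A closed form $\alpha$ is exact if and only if $I\alpha$ is the coboundary of a smooth cochain $b$, and then $\alpha = d(Rb)$. There is a natural exact sequence
  \begin{equation*}
    \cdots \to H^n_{\dR}(X) \to H^n(X;\RR) \to H^n\big(C^\bullet(X)/C^\bullet_{\sm}(X)\big) \to H^{n+1}_{\dR}(X) \to \cdots.
  \end{equation*}
\end{corollary}

\begin{proof}
  Combine Theorem \ref{thm:main} with the long exact sequence of the inclusion $C^\bullet_{\sm}(X) \subseteq C^\bullet(X)$. If $I\alpha = \delta b$, then $\alpha = R\delta b = dRb$.
\end{proof}

Because the homotopy is natural, the theorem passes to invariants without any averaging.

\begin{corollary}\label{cor:invariants}
  Integration is a chain homotopy equivalence in each of the following cases.
  \begin{enumerate}[label=(\alph*)]
  \item Between the kernels of $a^* - b^*$ on $\Omega^\bullet(X)$ and on $C^\bullet_{\sm}(X)$, for any smooth maps $a,b:Y \to X$.
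  \item Between $(\Omega^\bullet(X) \otimes W)^\Gamma$ and $(C^\bullet_{\sm}(X) \otimes W)^\Gamma$, for any group $\Gamma$ acting on $X$ by diffeomorphisms and any real representation $W$ of $\Gamma$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  The maps $I$ and $R$ and the homotopy are linear and commute with pullbacks, so they preserve these subcomplexes.
\end{proof}

\begin{remark}
  One may prefer the compact simplices $\Delta^p$, with their subset diffeology, to the $\Af^p$. Lemma \ref{lem:rescale} and Propositions \ref{prop:rows} and \ref{prop:columns} hold for these with the same proofs, after composing the parameter $s_1$ in \eqref{eq:shrink} with a smooth map $\RR \to [0,1]$ fixing $0$ and $1$. Restriction of simplices commutes with $\epsilon$ and $\rho$. So the two choices give naturally homotopy equivalent complexes of smooth cochains.
\end{remark}

\subsection{A universal property}

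To avoid questions of size, fix a small full subcategory $\mathsf C$ of diffeological spaces that is closed under the functors $S_p$. Any set of spaces lies in such a category. Consider the contravariant functors from $\mathsf C$ to non-negatively graded cochain complexes of real vector spaces. Let $\mathsf D$ be the category obtained from these by inverting the natural transformations that are quasi-isomorphisms on every space.

Call a functor $E$ \emph{homotopy invariant} if smoothly homotopic maps induce the same map on the cohomology of $E$. The functor $\Omega^\bullet$ is homotopy invariant. The functor $C^\infty$, placed in degree zero, is in general not. Projection to degree zero is a morphism $u:\Omega^\bullet \to C^\infty$. Here is \ref{B}.

\begin{theorem}\label{thm:universal}
  If $E$ is homotopy invariant, then every morphism $E \to C^\infty$ in $\mathsf D$ factors uniquely through $u$. This property determines the homotopy invariant functor $\Omega^\bullet$, together with $u$, up to unique isomorphism in $\mathsf D$.
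\end{theorem}

\begin{proof}
  For any functor $E$, let $TE(X)$ be the total complex of the double complex $E^q(S_pX)$, and let $\epsilon_E:TE \to E$ be the projection onto the column $p = 0$. These double complexes lie in the first quadrant, so $T$ preserves quasi-isomorphisms. Thus $T$ and the transformation $\epsilon$ descend to $\mathsf D$. We use two facts.
  \begin{itemize}
  \item The morphism $Tu$ is $\rho$, which is invertible in $\mathsf D$ by Proposition \ref{prop:rows}.
  \item If $E$ is homotopy invariant, then $\epsilon_E$ is invertible in $\mathsf D$. Indeed, $\kappa:X \to S_pX$ is a smooth homotopy equivalence by \eqref{eq:shrink}. So $\kappa^*$ is a quasi-isomorphism on each column, and hence on total complexes. The projection from the constant double complex to $E(X)$ is a quasi-isomorphism, as in Proposition \ref{prop:columns}.
  \end{itemize}
  Given $g:E \to C^\infty$, define
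  \begin{equation*}
    \tilde g := \epsilon_\Omega \circ (Tu)^{-1} \circ Tg \circ \epsilon_E^{-1}:E \to \Omega^\bullet.
  \end{equation*}
  Naturality of $\epsilon$ gives $u \circ \tilde g = \epsilon_{C^\infty} \circ Tg \circ \epsilon_E^{-1} = g$. If also $g = u \circ g'$, then $\tilde g = \epsilon_\Omega \circ Tg' \circ \epsilon_E^{-1} = g'$. The last assertion is the uniqueness of a terminal object.
\end{proof}

\section{Basic de Rham complexes}
\label{sec:basic}

We return to the projection $\pi:M \to X$ of Section \ref{sec:foliations}, where $X$ is the leaf space of a singular foliation or the orbit space of a second-countable Lie groupoid.

\subsection{Basic forms and basic cochains}

The first step is property (P) of \cite{M23}.

\begin{proposition}\label{prop:descent}
  The pullback $\pi^*:\Omega^\bullet(X) \to \Omega_b^\bullet(M)$ is an isomorphism.
\end{proposition}

\begin{proof}
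  Take $\Phi_j := (s_j,t_j)$ from Lemma \ref{lem:presentation}. Since $\pi \circ s_j = \pi \circ t_j$, pullbacks from $X$ are basic. The map $\pi^*$ is injective by Proposition \ref{prop:quotient}.

  Let $\alpha$ be basic, and put $\omega := \pr_1^*\alpha - \pr_2^*\alpha$ on $M \times M$. Then $\Phi_j^*\omega = 0$ for all $j$. If $P,Q:U \to M$ are plots with $\pi \circ P = \pi \circ Q$, the image of $F := (P,Q)$ is covered by the images of the $\Phi_j$. By Lemma \ref{lem:sard}, for almost every $u \in U$ the image of $dF_u$ lies in the image of the derivative of some $\Phi_j$ at a point over $F(u)$. Hence $F^*\omega = P^*\alpha - Q^*\alpha$ vanishes almost everywhere, and so everywhere by continuity. By Proposition \ref{prop:quotient}, $\alpha$ is a pullback from $X$.
\end{proof}

We can also express smooth cochains on the quotient in terms of $M$ alone.

\begin{definition}
  A smooth cochain $c \in C^p_{\sm}(M)$ is \emph{basic} if $c(\sigma) = c(\sigma')$ whenever $\sigma(t)$ and $\sigma'(t)$ share a leaf (or orbit) for every $t$. Basic cochains form a differential graded subalgebra $C_b^\bullet(M)$.
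\end{definition}

The next theorem is the first part of \ref{C}.

\begin{theorem}\label{thm:leaf}
  Let $X$ be the leaf space of any singular foliation of $M$, or the orbit space of any second-countable Lie groupoid over $M$. In the commutative square
  \begin{equation*}
    \begin{tikzcd}
      \Omega^\bullet(X) \ar[r,"I"] \ar[d,"\pi^*"'] & C^\bullet_{\sm}(X) \ar[d,"\pi^*"] \\
      \Omega_b^\bullet(M) \ar[r,"I"] & C_b^\bullet(M)
    \end{tikzcd}
  \end{equation*}
  the left map is an isomorphism, and the other three are chain homotopy equivalences. In particular, there are isomorphisms of graded algebras
  \begin{equation*}
    H^\bullet\big(\Omega_b^\bullet(M)\big) \cong H^\bullet_{\sm}(X) \cong H^\bullet\big(C_b^\bullet(M)\big).
  \end{equation*}
\end{theorem}

\begin{proof}
  The left map is handled by Proposition \ref{prop:descent}, and the top one by Theorem \ref{thm:main}. Give $M \times_\pi M$ the subset diffeology, and let $\pr_1,\pr_2$ be its projections to $M$. By definition, $C_b^\bullet(M)$ is the kernel of $\pr_1^* - \pr_2^*$ on smooth cochains. By Propositions \ref{prop:quotient} and \ref{prop:descent}, $\Omega_b^\bullet(M)$ is the kernel of $\pr_1^* - \pr_2^*$ on forms. So the bottom map is a homotopy equivalence by Corollary \ref{cor:invariants} (a), and therefore the right map is too. Both vertical maps are multiplicative, and the top map is multiplicative in cohomology.
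\end{proof}

Note that the right map is an equivalence although we have not assumed that simplices in $X$ lift to $M$.

\subsection{The role of smoothness}

We first compare the two singular cohomologies on some familiar quotients.

\begin{example}\label{ex:homogeneous}
  Let $G$ be a Lie group diffeomorphic to a Euclidean space, with Lie algebra $\mathfrak g$. Let $\Gamma$ be a countable dense subgroup, and put $X := \Gamma\backslash G$. By density, the basic forms are the left-invariant forms, so Theorem \ref{thm:leaf} gives $H^\bullet_{\sm}(X) \cong H^\bullet(\mathfrak g)$.

  Two lifts to $G$ of a plot with connected domain differ by a continuous map into the countable set $\Gamma$, hence by a constant. So each simplex of $X$ lifts to $G$, uniquely up to $\Gamma$. The singular chains of $G$ are a free resolution of the trivial $\Gamma$-module, and therefore $H^\bullet(X;\RR) \cong H^\bullet(\Gamma;\RR)$.

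  For $G = \RR$ and $\Gamma \cong \ZZ^k$ with $k \geq 2$, the singular cohomology is an exterior algebra on $k$ generators, and the smooth singular cohomology has just one. The class of a homomorphism $\Gamma \to \RR$ has a smooth representative exactly when the homomorphism is a multiple of the inclusion.

  Now let $G$ be the universal cover of $\mathrm{SL}(2,\RR)$, and let $\Gamma$ be a dense free subgroup on two generators \cite{Ku51}. Then $H^3_{\sm}(X) = \RR$, while $H^3(X;\RR) = 0$. The integral of the volume form is a coboundary, but not of any smooth cochain.
\end{example}

Say a cochain is \emph{of class $C^r$} if its composite with every plot of $S_pX$ is of class $C^r$. We complete \ref{C} with a small divisor construction of a classical kind.

\begin{proposition}\label{prop:sharp}
  For each integer $r \geq 1$, there is a smooth one-dimensional foliation $\cl F$ of $T^3 = \RR^3/\ZZ^3$, and a $1$-cocycle of class $C^r$ on $T^3/\cl F$, whose class in $H^1(T^3/\cl F;\RR)$ is not represented by a basic form.
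\end{proposition}

\begin{proof}
  Choose a Liouville number $a$, and integers $p_n$ and $2 \leq q_1 < q_2 < \cdots$ with $|q_na - p_n| \leq q_n^{-n}$. Set
  \begin{equation*}
    \psi(x,z) := \sum_n q_n^{-r-2}\cos 2\pi(q_nx - p_nz), \qquad \varphi := (\partial_z + a\partial_x)\psi.
  \end{equation*}
  Since $p_n = O(q_n)$, the function $\psi$ is of class $C^r$. Its Fourier coefficients do not decay rapidly, so it is not smooth. Those of $\varphi$ do decay rapidly, so $\varphi$ is smooth. Let $\cl F$ be the foliation by the orbits of
  \begin{equation*}
    V := \partial_z + a\partial_x + \varphi(x,z)\partial_y.
  \end{equation*}

  The map $w := y - \psi(x,z):T^3 \to \RR/\ZZ$ satisfies $Vw = 0$. It descends to a map $\bar w$ on the leaf space that is $C^r$ on every plot. For a $1$-simplex $\sigma$ of the leaf space, let $c(\sigma)$ be the increment from $e_0$ to $e_1$ of a real lift of $\bar w \circ \sigma$. Then $c$ is a cocycle of class $C^r$. Its periods on the three coordinate circles of $T^3$ are those of $dy$.

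  Suppose a closed basic form $\alpha$ represents the class of $c$. Comparing periods, $\alpha = dy - dg$ for a smooth function $g$ on $T^3$. Then $\iota_V\alpha = 0$ says $Vg = \varphi$. Averaging over $y$, we obtain a smooth function $\bar g(x,z)$ with $(\partial_z + a\partial_x)\bar g = \varphi$. So $\bar g - \psi$ is continuous and constant along dense lines in $T^2$. It is therefore constant, which contradicts the fact that $\psi$ is not smooth.
\end{proof}

\appendix

\section{Contractions}
\label{app:contractions}

We record two standard facts. Their proofs are explicit formulas, so natural data produce natural maps and homotopies. A \emph{contraction} of a complex with differential $D$ is an operator $H$ of degree $-1$ with $DH + HD = \id$.

\begin{lemma}\label{lem:perturb}
  Take a first quadrant double complex whose anticommuting differentials are $D_1$ and $D_2$, in either order. Suppose $k$ has bidegree opposite to that of $D_1$, and $D_1k + kD_1 = \id$. Put $N := D_2k + kD_2$. Then $k\sum_{i \geq 0}(-N)^i$ is a contraction of the total complex.
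\end{lemma}

\begin{proof}
  The operator $N$ has bidegree $\pm(1,-1)$, so it is nilpotent in each total degree. With $D = D_1 + D_2$, we have $Dk + kD = \id + N$. This operator is invertible and commutes with $D$. Hence $k(\id + N)^{-1}$ is a contraction.
\end{proof}

\begin{lemma}\label{lem:split}
  Let $g$ be a chain map with a degree-preserving linear right inverse $j$, and let $H$ be a contraction of $\ker g$. Then $\varsigma := j - H(Dj - jD)$ is a chain map with $g\varsigma = \id$, and $H(\id - \varsigma g)$ is a homotopy between $\varsigma g$ and the identity.
\end{lemma}

\begin{proof}
  The map $e := Dj - jD$ takes values in $\ker g$, and $De = -eD$. Thus $g\varsigma = \id$, and $D\varsigma - \varsigma D = e - DHe - HDe = 0$. The chain map $\id - \varsigma g$ takes values in $\ker g$, so it equals $DH(\id - \varsigma g) + H(\id - \varsigma g)D$.
\end{proof}

\section{A consequence of Sard's theorem}
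\label{app:sard}

The first half of the next proof is a first-order version of the decomposition used by Morse \cite{Mor39} in his study of critical sets.

\begin{lemma}\label{lem:sard}
  Let $F:U \to Y$ and countably many $\Phi_j:N_j \to Y$ be smooth maps of manifolds, with $F(U) \subseteq \bigcup_j \Phi_j(N_j)$. For almost every $u \in U$, there are $j$ and $n \in N_j$ such that
  \begin{equation*}
    \Phi_j(n) = F(u) \quad \text{and} \quad \im dF_u \subseteq \im d(\Phi_j)_n.
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $a,b:W \to Y$ be smooth maps of manifolds, and put $Z := \{z \mid a(z) = b(z)\}$. We claim there are countably many submanifolds of $W$ such that each $z \in Z$ lies in one of them, say $W'$, with $da_z = db_z$ on $T_zW'$.

  We use induction on $\dim W$, the case of dimension zero being trivial. The manifold $W$ itself serves for the points where $da_z = db_z$. At any other $z \in Z$, there is a local coordinate $y$ on $Y$ for which $y \circ a - y \circ b$ has non-zero derivative at $z$. Near $z$, the zero set of this function is a hypersurface containing $Z$. By second-countability, countably many such hypersurfaces cover all the remaining points. Applying the inductive hypothesis to each of them proves the claim.

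  Apply the claim to $W = U \times N_j$, with $a = F \circ \pr_1$ and $b = \Phi_j \circ \pr_2$, for every $j$. By Sard's theorem, almost every $u \in U$ is a regular value of $\pr_1|_{W'}$ for all of the countably many resulting submanifolds $W'$. Given such a $u$, choose $j$ and $n$ with $\Phi_j(n) = F(u)$, and take the submanifold $W'$ that the claim provides for $(u,n)$. Each $v \in T_uU$ is the first component of some $(v,v') \in T_{(u,n)}W'$, and then $dF_u(v) = d(\Phi_j)_n(v')$.
\end{proof}

\end{document}
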